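# A short proof of the Kakeya maximal estimate of Hickman–Rogers–Zhang and Zahl

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Kakeya maximal estimate of Hickman–Rogers–Zhang and Zahl, in its full range of exponents. One extremal choice in each dimension replaces the recursive partitioning algorithms. By partitioning in all coordinate projections at once, we need only hypersurfaces. A short computation with differential forms replaces the proof of the nested polynomial Wolff axioms. It also removes the $\delta^{-\varepsilon}$ loss from those axioms.

## 1. Introduction

A *$\delta$-tube* in $\mathbb R^n$ is a cylinder of height $1$ and radius $\delta$. A family of $\delta$-tubes is *direction-separated* if their directions are $\delta$-separated.

**Theorem 1** (Hickman–Rogers–Zhang [HRZ, Theorem 1.2]; Zahl [Z]). *Let $2\le k\le n$ and*

$$p\ \ge\ 1+\max\Big\{\frac{2n}{n(n-1)+k(k-1)},\ \frac1{n-k+1}\Big\}.\tag{1}$$

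*For all $\varepsilon>0$, all $0<\delta<1$ and every direction-separated family $\mathbb T$ of $\delta$-tubes,*

$$\Big\|\sum_{T\in\mathbb T}\chi_T\Big\|_{L^p(\mathbb R^n)}\le C_{n,\varepsilon}\,\delta^{-(n-1-n/p)-\varepsilon}\Big(\sum_{T\in\mathbb T}|T|\Big)^{1/p}.$$

### Previous work

The Kakeya maximal conjecture asserts this inequality for $p\ge n/(n-1)$. Write $p'=p/(p-1)$. With the best choice of $k$, Theorem 1 reaches $p'=(2-\sqrt2)n+O(1)$. In high dimensions this improves on Wolff's $p'=(n+2)/2$ [W] and Katz and Tao's $p'=(4n+3)/7$ [KT]. We know of no larger range when $n\ge5$. For $n=4$ a larger range is due to Katz and Zahl [KZ], and for $n=3$ a recent preprint [O] announces the full conjecture.

The two proofs of Theorem 1 known to us, [HRZ] and [Z], each have two long parts.

* The first is a multilevel decomposition into neighbourhoods of varieties. It is built by iterated polynomial partitioning, following [G, GZ].
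* The second is the nested polynomial Wolff axioms, which extend a theorem of Katz and Rogers [KR]. Their proof uses the Yomdin–Gromov algebraic lemma, polynomial approximation, Wongkew's theorem, and volume bounds for unions of extended tubes.

Binyamini and Salant [BS] recently simplified the single-scale theorem of [KR], removing both the Yomdin–Gromov lemma and the $\delta^{-\varepsilon}$ loss.

### What is new

We replace each of the two long parts by one short lemma.

* **Lemma 2** replaces the multilevel decomposition. Its proof involves no iteration over scales, no partitioning on varieties, no tangent spaces and no transverse complete intersections.
* **Lemma 3** replaces the nested polynomial Wolff axioms. Its proof applies Lagrange interpolation to differential forms of every degree, and needs none of the four ingredients listed above. The same lemma handles the lowest-dimensional case, so $k$-broad norms are not needed.

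Beyond calculus, we use only the polynomial ham sandwich theorem and three textbook facts about semialgebraic sets. The range of exponents is exactly that of [HRZ, Z]. Their intermediate $k$-broad and $k$-linear inequalities are bypassed rather than reproved. As a by-product, Section 6 proves the nested polynomial Wolff axioms [HRZ, Theorem 1.4] without the factor $\delta^{-\varepsilon}$.

Several ideas are borrowed. The plan of descending through the dimensions and counting directions at each level is that of [HRZ, Z]. The broad–narrow argument is due to Bourgain and Guth [BG]. Polynomial partitioning is from [GK], its use with bounded degree is from [SoT], and partitioning through a projection occurs in [MP, G]. Our extremal choice resembles Wolff's two-ends reduction [W]. Selecting one line in each direction and viewing the Jacobian as a polynomial in time is the idea of [KR], and [Z] applies Lagrange interpolation to such a Jacobian. Applying the area formula directly to the selection follows [BS].

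## 2. Conventions and tools

Write points of $\mathbb R^n$ as $x=(t,y)\in\mathbb R\times\mathbb R^{n-1}$, and call $t$ the *time*. For vectors, $|\cdot|$ is the maximum norm; for sets, it is Lebesgue measure. For $A\subset\{1,\dots,n-1\}$ put $y_A=(y_i)_{i\in A}$. Implicit constants may always depend on $n$. Empty products equal $1$.

A *tube* with *slope* $v\in[0,1)^{n-1}$ is a set

$$T=\{(t,y):|y-a-tv|\le1\},\qquad a\in\mathbb R^{n-1}.$$

Its *axis* is the line $y=a+tv$. A family of tubes is *$1/R$-separated* if their slopes are at mutual distance at least $1/R$. For an integer $R$, such a family has at most $R^{n-1}$ members.

A *cube* is a half-open dyadic cube in $\mathbb R^n$ of side at least $1$. The time interval of a cube $Q$ is denoted $J_Q$. A tube meets only $O(1)$ cubes having any given time interval.

**Definition.** The tube $T$ is *close* to a polynomial $P$ at time $t$ if $P(t,y)=0$ for some $y$ with $|y-a-tv|\le3$.

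Let $1\le j\le n-1$. A family $\mathbb T$ is *$j$-thin* on an interval $J$, with degree $D$, if the following holds. For every $j$-element set $A\subset\{1,\dots,n-1\}$ there is a nonzero polynomial $P_A$ of degree at most $D$, depending only on $(t,y_A)$, such that every $T\in\mathbb T$ is close to $P_A$ at every time in $J$.

Thinness is our substitute for lying near a $j$-dimensional variety. It passes to subfamilies and subintervals.

We use the following standard results.

**(P) Polynomial partitioning** [StT, GK]. *Let $0\le w\in L^1(\mathbb R^m)$ and let $D$ be a power of two. There is a nonzero polynomial $P$ of degree $O_m(D)$ such that $\{P\ne0\}$ is a disjoint union of $D^m$ open sets, called cells, on which $w$ has equal integrals.*

Indeed, by the polynomial ham sandwich theorem, any $2^i$ integrable functions can be simultaneously bisected by a polynomial of degree $O_m(2^{i/m})$. One bisects $m\log_2D$ times and multiplies the polynomials.

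**(S) Semialgebraic sets** [BCR, vdD]. A semialgebraic set has *bounded complexity* if it is described by boundedly many polynomial equations and inequalities, of bounded degree, in boundedly many variables. The coefficients are unrestricted. The complexity of a map is that of its graph.

1. *Projections and Boolean operations preserve semialgebraic sets of bounded complexity* (Tarski–Seidenberg).
2. *A semialgebraic set of bounded complexity has boundedly many connected components.*
3. *A semialgebraic map on $V\subset\mathbb R^m$ is $C^1$ on some open subset $V'$ of $\mathbb R^m$ with $V'\subset V$ and $|V\setminus V'|=0$.*

## 3. Finding a thin subconfiguration

A *configuration* $\mathcal C=(Q,E,\mathbb T)$ consists of a cube $Q$, a measurable set $E\subset Q$, and a finite family $\mathbb T$ of tubes that meet $Q$. A *subconfiguration* is a configuration whose three entries are contained in those of $\mathcal C$. We call $\mathcal C$ *$j$-thin* if $\mathbb T$ is $j$-thin on $J_Q$.

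An *incidence* is a pair $(x,T)$ with $T\in\mathbb T$ and $x\in E\cap T$. We measure sets of incidences by Lebesgue measure in $x$ and counting measure in $T$. Put

$$r=\text{side of }Q,\qquad N=\#\mathbb T,\qquad I=\sum_{T\in\mathbb T}|E\cap T|.$$

When $I>0$, put $\mu=I/|E|$ and $\lambda=I/N$. Thus $\mu$ is the average number of tubes through a point of $E$, and $\lambda$ is the average measure of $E$ in a tube. Clearly

$$\lambda\le|E|\qquad\text{and}\qquad\lambda\le2^{n-1}r.\tag{2}$$

Subscripts and primes on $\mathcal C$ carry over to all these quantities.

**Lemma 2.** *Let $2\le m\le n$ and $\eta>0$. Every configuration $\mathcal C_0$ with $I_0>0$ has a subconfiguration $\mathcal C'$ with $I'>0$ that is $(m-1)$-thin with degree $O_\eta(1)$ and satisfies*

$$\mu'\gtrsim_\eta r_0^{-\eta}\mu_0,\qquad \frac{\lambda'}{|E'|^{1/m}}\gtrsim_\eta r_0^{-\eta}\frac{\lambda_0}{|E_0|^{1/m}}.\tag{3}$$

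**Proof.** *The extremal choice.* For subconfigurations $\mathcal C$ of $\mathcal C_0$, define

$$\operatorname{cost}(\mathcal C)=r^\eta\left(\frac{|E|}{|E_0|}+\frac{N|E|^{1/m}}{N_0|E_0|^{1/m}}\right).$$

Let $\kappa$ be the supremum of $I/\operatorname{cost}(\mathcal C)$ over those with $I>0$. It is finite because $I\le N_0|E|$ and $r\ge1$. Testing $\mathcal C_0$ gives $\kappa\ge\frac12r_0^{-\eta}I_0$. Fix $\mathcal C=(Q,E,\mathbb T)$ with $I/\operatorname{cost}(\mathcal C)\ge\kappa/2$.

It suffices to find an $(m-1)$-thin subconfiguration $\mathcal C'$ of $\mathcal C$, with degree $O_\eta(1)$, such that $I'\gtrsim_\eta I$. Indeed, cost is monotone, so then $I'\gtrsim_\eta r_0^{-\eta}I_0\operatorname{cost}(\mathcal C')$. The two terms of the cost give the two inequalities in (3).

We use extremality as follows. Suppose that $\mathcal C_1,\mathcal C_2,\dots$ are subconfigurations of $\mathcal C$ of side $r/M$. Suppose that the sets $E_i$ are disjoint with $|E_i|\le\sigma^m|E|$, and that each tube belongs to at most $L$ of the families $\mathbb T_i$. Then

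$$\sum_i I_i\le\kappa\sum_i\operatorname{cost}(\mathcal C_i)\le2M^{-\eta}\max\{1,L\sigma\}\,I.\tag{4}$$

Below we choose powers of two $D\le H$ that depend only on $n$ and $\eta$.

If $r<H$, some unit cube $q\subset Q$ carries incidences of measure at least $H^{-n}I$. Fix $(t^*,y^*)\in q$. Every tube meeting $q$ is close to each polynomial $y_i-y_i^*$ throughout $J_q$. So $q$, $E\cap q$ and the tubes of $\mathbb T$ meeting $q$ form the required $\mathcal C'$. From now on assume $r\ge H$.

For each $A\subset\{1,\dots,n-1\}$ with $\#A=m-1$, apply (P) to the function of $(t,y_A)$ obtained by integrating $\chi_E$ in the other variables. This gives a nonzero polynomial $P_A(t,y_A)$ of degree $O(D)$. Its cells $O$, regarded as subsets of $\mathbb R^n$, satisfy $|E\cap O|=D^{-m}|E|$. We now discard two kinds of incidences.

*Incidences away from a zero set.* Fix $A$. For each cell $O$ of $P_A$ and each cube $q\subset Q$ of side $r/D$, let $\mathbb T_{O,q}$ consist of the tubes of $\mathbb T$ that meet $q$ and whose axis lies in $O$ at some time in $J_q$.

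Each tube belongs to $O(D)$ of these families. To see this, note that an axis contained in $\{P_A=0\}$ meets no cell, while any other axis meets $\{P_A=0\}$ at $O(D)$ times. These times and the endpoints of the $D$ intervals $J_q$ cut $J_Q$ into $O(D)$ intervals. During each of them the axis stays in one cell and the tube meets $O(1)$ cubes $q$.

Let $((t,y),T)$ be an incidence such that $T$ is not close to $P_A$ at time $t$. The segment from $(t,y)$ to $(t,a+tv)$ avoids $\{P_A=0\}$, so it lies in one cell. Hence the incidence belongs to one of the configurations $(q,E\cap O\cap q,\mathbb T_{O,q})$. By (4) with $M=D$, $\sigma=1/D$ and $L=O(D)$, these incidences have measure $O(D^{-\eta})I$. Choose $D$ so that their total over all $A$ is at most $I/4$, and discard them.

*Incidences near an entry or exit time.* Let $G_T$ be the set of times at which $T$ is close to every $P_A$. By (S1) and (S2), $G_T$ has $O_D(1)$ boundary points. For each cube $q\subset Q$ of side $r/H$, let $\mathbb T_q$ consist of the tubes $T\in\mathbb T$ that meet $q$ and for which $J_q$ contains a boundary point of $G_T$. Each tube belongs to $O_D(1)$ of these families. By (4) with $M=H$ and $\sigma=1$, the incidences of the configurations $(q,E\cap q,\mathbb T_q)$ have total measure $O_D(H^{-\eta})I$. Choose $H$ so that this is at most $I/4$, and discard them.

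*The remaining incidences.* Let $(x,T)$ be a remaining incidence, and let $q$ be the cube of side $r/H$ containing $x$. The interval $J_q$ meets $G_T$ but not its boundary, so $J_q\subset G_T$. One of these $H^n$ cubes carries remaining incidences of measure at least $H^{-n}I/2$. For that cube $q$, take

$$\mathcal C'=\big(q,\ E\cap q,\ \{T\in\mathbb T:T\cap q\ne\emptyset,\ J_q\subset G_T\}\big).\qquad\square$$

## 4. Counting thin tubes

**Lemma 3.** *Let $1\le\ell\le n-1$, $D\ge1$ and $1\le r_\ell\le\dots\le r_{n-1}\le R$. Let $\mathbb T$ be a $1/R$-separated family of tubes that meet $[-r_\ell,r_\ell]^n$. Suppose that for each $\ell\le j\le n-1$, the family is $j$-thin with degree $D$ on an interval $J_j\subset[-r_j,r_j]$ of length at least $r_j/D$. Then*

$$\#\mathbb T\lesssim_D\frac{R^{n-1}}{r_\ell\cdots r_{n-1}}.$$

**Proof.** Constants in this proof may depend on $D$. Let $P_A$, for $\#A\ge\ell$, be the polynomials given by thinness. A nonzero polynomial vanishes identically on only finitely many hyperplanes $t=s$. So for each $j\ge\ell$ we can choose a set $S_j\subset J_j$ of $j+1$ times, at mutual distance $\gtrsim r_j$, such that $P_A(s,\cdot)\not\equiv0$ whenever $s\in S_j$ and $\#A=j$.

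*Selecting one line for each slope.* Consider the compact set of tuples $(v,a,(u^{A,s}))$ with $v,a\in\mathbb R^{n-1}$, $|v|\le2$, $|a|\le3r_\ell$, $u^{A,s}\in[-4,4]^A$, and

$$P_A(s,\ a_A+sv_A+u^{A,s})=0\qquad\text{whenever }\#A\ge\ell\text{ and }s\in S_{\#A}.\tag{5}$$

Let $V$ be its projection to the variable $v$. Each tube of $\mathbb T$ gives such a tuple with all $|u^{A,s}|\le3$. Since $|s|\le R$, a change of at most $1/R$ in $v$ can be absorbed into the $u^{A,s}$. So $V$ contains the $1/R$-neighbourhood of every slope in $\mathbb T$, and

$$\#\mathbb T\le R^{n-1}|V|.\tag{6}$$

Over each $v\in V$ select the lexicographically least tuple. By (S1), this makes $a$ and the $u^{A,s}$ semialgebraic functions of $v$ of bounded complexity. By (S3), they are $C^1$ on an open set $V'\subset V$ of full measure.

*Weights.* Call the coordinates of $v$, of $a/r_\ell$ and of the $u^{A,s}$ *basic functions*. They take values in $[-4,4]$. Say that a $j$-form on $V'$ has *weight at most $w$* if it is a finite sum

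$$\sum c\,dh_1\wedge\dots\wedge dh_j$$

with basic functions $h_i$ and real constants $c$ satisfying $\sum|c|\le w$. Weight bounds add under sums and multiply under wedge products.

Let $h=(h_1,\dots,h_{n-1})$ have basic coordinates. A point of $V'$ where the Jacobian of $h$ is nonzero is isolated in its fibre. By (S2), each fibre of $h:V\to[-4,4]^{n-1}$ has $O(1)$ isolated points. The area formula therefore gives $\int_{V'}|dh_1\wedge\dots\wedge dh_{n-1}|\lesssim1$. In view of (6), it suffices to show that

$$dv_1\wedge\dots\wedge dv_{n-1}\quad\text{has weight}\quad\lesssim(r_\ell\cdots r_{n-1})^{-1}.\tag{7}$$

*Interpolation.* Put $r_i=1$ for $i<\ell$. For $A\subset\{1,\dots,n-1\}$ and a real parameter $t$, define the form

$$\omega_A(t)=\bigwedge_{i\in A}(da_i+t\,dv_i)$$

on $V'$. It is a polynomial in $t$ of degree at most $j=\#A$. We prove by induction on $j$ that

$$\omega_A(t)\ \text{ has weight }\lesssim\prod_{i=1}^j\frac r{r_i}\qquad\text{whenever }r\ge\max\{|t|,r_j,r_\ell\}.\tag{8}$$

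For $j<\ell$ this holds because each factor $da_i+t\,dv_i$ has weight at most $r_\ell+|t|\le2r$.

Let $j\ge\ell$ and $s\in S_j$. By (5), the map $v\mapsto a_A+sv_A+u^{A,s}\in\mathbb R^j$ takes values in the zero set of a nonzero polynomial. That set has empty interior, so the derivative of the map has rank less than $j$ everywhere on $V'$. In other words,

$$\bigwedge_{i\in A}\big(da_i+s\,dv_i+du_i^{A,s}\big)=0.$$

Expanding the product gives

$$\omega_A(s)=\sum_{B\subsetneq A}\pm\,\omega_B(s)\wedge\bigwedge_{i\in A\setminus B}du_i^{A,s}.$$

Apply the induction hypothesis to each $\omega_B(s)$ with $r=r_j$. Since $r_j/r_i\ge1$ for $i\le j$, the form $\omega_A(s)$ has weight $\lesssim\prod_{i=1}^j(r_j/r_i)$. Now use Lagrange's formula

$$\omega_A(t)=\sum_{s\in S_j}\omega_A(s)\prod_{s'\in S_j\setminus\{s\}}\frac{t-s'}{s-s'}.\tag{9}$$

The scalar factors are $O((r/r_j)^j)$, which proves (8).

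Finally take $A=\{1,\dots,n-1\}$ and compare the coefficients of $t^{n-1}$ in (9). This expresses $dv_1\wedge\dots\wedge dv_{n-1}$ as a combination of the forms $\omega_A(s)$, $s\in S_{n-1}$, with coefficients $O(r_{n-1}^{-(n-1)})$. Each of these forms has weight $\lesssim r_{n-1}^{n-1}/(r_\ell\cdots r_{n-1})$. This proves (7). $\square$

## 5. Proof of Theorem 1

### 5.1. Normalisation

Since $\sum\chi_T\le\#\mathbb T\lesssim\delta^{1-n}$, the theorem for one exponent implies it for all larger ones. So we assume equality in (1).

For $R$ a power of two, let $\Gamma(R)$ be the least constant such that

$$\int_{0\le t<R}f^p\le\Gamma(R)\,R^{(n-1)(p-1)}\,\#\mathbb T,\qquad f=\sum_{T\in\mathbb T}\chi_T,$$

for every $1/R$-separated family of tubes in the sense of Section 2. As $f\le R^{n-1}$, we have $\Gamma(R)\le2^{n-1}R$.

It suffices to prove that $\Gamma(R)\lesssim_\varepsilon R^\varepsilon$ for every $\varepsilon>0$. Indeed, split a direction-separated family of $\delta$-tubes into $O(1)$ subfamilies, and rotate each so that its directions are positive multiples of vectors $(1,v)$ with $v\in[0,1)^{n-1}$. Let $R$ be the power of two in $[n/\delta,2n/\delta)$. The slopes $v$ are then $1/R$-separated. After dilation by $1/(2\delta)$, each $\delta$-tube lies in a tube with the same axis, and it meets at most two of the slabs $iR\le t<(i+1)R$, $i\in\mathbb Z$. Summing over slabs and undoing the dilation gives

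$$\Big\|\sum_T\chi_T\Big\|_p^p\lesssim\Gamma(R)\,\delta^nR^{(n-1)(p-1)}\#\mathbb T\sim\Gamma(R)\,\delta^{n-(n-1)p}\sum_T|T|,$$

as required.

Fix $0<\varepsilon<1$. For the rest of Section 5, implicit constants may depend on $\varepsilon$, and $X\lessapprox Y$ means $X\lesssim R^{C\varepsilon}Y$ with $C$ depending only on $n$. Assume $R\ge R_0$, where $R_0=R_0(n,\varepsilon)$ is large.

Let $K\le R$ be the power of two in $[R^\varepsilon,2R^\varepsilon)$. Divide $[0,1)^{n-1}$ into *caps* $\tau=v_\tau+[0,1/K)^{n-1}$. Given a $1/R$-separated family $\mathbb T$, write $f=\sum_\tau f_\tau$, where $f_\tau$ counts the tubes with slope in $\tau$. Call a point $x$ of the slab $0\le t<R$ *broad* if

$$f(x)>K^{(k-2+\varepsilon)/p'}\Big(\sum_\tau f_\tau(x)^p\Big)^{1/p},\tag{10}$$

and *narrow* otherwise.

### 5.2. The broad points

We prove that

$$\int_{\rm broad}f^p\lessapprox R^{(n-1)(p-1)}\#\mathbb T.\tag{11}$$

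Fix a cube $Q_n$ of side $R$ in the slab and a power of two $\nu\in[1,R^{n-1}]$. Let $E_n$ be the set of broad points of $Q_n$ where $\nu\le f<2\nu$. Let $\mathbb T_n$ consist of the tubes of $\mathbb T$ meeting $Q_n$, and put $\mathcal C_n=(Q_n,E_n,\mathbb T_n)$. We may assume $|E_n|>0$. Then $\mu_n\ge\nu$ and $\int_{E_n}f^p\le(2\nu)^{p-1}\lambda_nN_n$. There are $O(\log R)$ values of $\nu$, and each tube meets $O(1)$ of the cubes $Q_n$. So (11) follows once we show that

$$\lambda_n\lessapprox(R^{n-1}/\nu)^{p-1}.\tag{12}$$

Apply Lemma 2 with $\eta=\varepsilon^2/(2np')$ for $m=n,n-1,\dots,k$ in turn. We obtain nested configurations $\mathcal C_n\supset\mathcal C_{n-1}\supset\dots\supset\mathcal C_{k-1}$, where $\mathcal C_j$ is $j$-thin with bounded degree for $j<n$. They satisfy

$$\mu_m\gtrsim R^{-n\eta}\nu\quad(k-1\le m\le n),\qquad\frac{|E_m|}{\lambda_m^m}\gtrapprox\frac{|E_{m-1}|}{\lambda_{m-1}^m}\quad(k\le m\le n).\tag{13}$$

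*Step 1: the last cube has side $r_{k-1}<K$.* Suppose not. Let $x\in E_{k-1}$, and let $q\subset Q_{k-1}$ be the cube of side $K$ containing $x$. The tubes of $\mathbb T_{k-1}$ through $x$ are $j$-thin on $J_q$ for every $k-1\le j\le n-1$.

Take a maximal $1/K$-separated subfamily of them and translate $x$ to the origin. Apply Lemma 3 with $\ell=k-1$, and with $R$ and all the $r_j$ of that lemma equal to $K$. It shows that the subfamily has $\lesssim K^{n-1}/K^{n-k+1}=K^{k-2}$ members. By maximality, the tubes of $\mathbb T_{k-1}$ through $x$ have slopes in $O(K^{k-2})$ caps. Hölder's inequality and (10) give

$$\sum_{T\in\mathbb T_{k-1}}\chi_T(x)\lesssim K^{(k-2)/p'}\Big(\sum_\tau f_\tau(x)^p\Big)^{1/p}\le K^{-\varepsilon/p'}f(x)\le2R^{-2n\eta}\nu.$$

Averaging over $E_{k-1}$ gives $\mu_{k-1}\lesssim R^{-2n\eta}\nu$. This contradicts (13) if $R_0$ is large.

*Step 2: two bounds for $|E_m|$.* By (2) and Step 1,

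$$|E_{k-1}|/\lambda_{k-1}^k\ge\lambda_{k-1}^{1-k}\gtrsim K^{1-k}\gtrapprox1.$$

Starting from this, the second part of (13) gives inductively

$$|E_m|\gtrapprox\frac{\lambda_m^m}{\lambda_k\cdots\lambda_{m-1}}\qquad(k\le m\le n).\tag{14}$$

On the other hand, $N_m\lesssim R^{n-1}/(r_m\cdots r_{n-1})$. For $m=n$ this follows from separation. For $m<n$ it is Lemma 3 with $\ell=m$ and $J_j=J_{Q_j}$, after translating a point of $Q_m$ to the origin. Using (2) and the first part of (13), we obtain

$$|E_m|=\frac{\lambda_mN_m}{\mu_m}\lessapprox\frac{R^{n-1}}\nu\cdot\frac{\lambda_m}{\lambda_m\cdots\lambda_{n-1}}\qquad(k\le m\le n).\tag{15}$$

*Step 3: arithmetic.* By (14) and (15), there is a number $X$ with $1\le X\lessapprox R^{n-1}/\nu$ such that

$$\lambda_m^{m-1}\le U_m:=X\,\frac{\lambda_k\cdots\lambda_{m-1}}{\lambda_m\cdots\lambda_{n-1}}\qquad(k\le m\le n).$$

For $k\le m<n$ we have $U_{m+1}=\lambda_m^2U_m\le U_m^{(m+1)/(m-1)}$. So $U_m^{1/(m(m-1))}$ is nonincreasing in $m$. Therefore

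$$X^2=U_kU_n\ \ge\ U_n^{1+\frac{k(k-1)}{n(n-1)}}\ \ge\ \lambda_n^{\frac{n(n-1)+k(k-1)}n}.$$

By the first condition in (1), $\lambda_n\le X^{p-1}$. This proves (12), and hence (11).

### 5.3. The narrow points

The map $(t,y)\mapsto(t/K,\ y-tv_\tau)$ sends the tubes of $\mathbb T$ with slope in $\tau$ to a $K/R$-separated family of tubes. It sends the slab $0\le t<R$ to the slab $0\le t<R/K$, and it divides volumes by $K$. Hence

$$\begin{aligned}\int_{\rm narrow}f^p&\le K^{(k-2+\varepsilon)(p-1)}\sum_\tau\int_{0\le t<R}f_\tau^p\\&\le K^{(k-2+\varepsilon)(p-1)+1}\,\Gamma(R/K)\,(R/K)^{(n-1)(p-1)}\,\#\mathbb T.\end{aligned}$$

The total exponent of $K$ is $\varepsilon(p-1)+1-(n-k+1)(p-1)$. By the second condition in (1), this is at most $\varepsilon(p-1)$. Together with (11), we get

$$\Gamma(R)\le C_\varepsilon R^{C\varepsilon}+K^{\varepsilon(p-1)}\,\Gamma(R/K)\qquad(R\ge R_0),$$

where $C$ depends only on $n$. We may assume that $C\ge p$, and that $K^{-\varepsilon}\le\frac12$ for $R\ge R_0$.

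Put $C'=\max\{2C_\varepsilon,2^{n-1}R_0\}$. We claim that $\Gamma(R)\le C'R^{C\varepsilon}$ for all powers of two $R$. For $R<R_0$ this follows from the trivial bound. For $R\ge R_0$, induction gives

$$\Gamma(R)\le\big(C_\varepsilon+K^{-\varepsilon}C'\big)R^{C\varepsilon}\le C'R^{C\varepsilon}.$$

Since $\varepsilon$ was arbitrary, Theorem 1 is proved. $\square$

## 6. The nested polynomial Wolff axioms without loss

This section is not needed for Theorem 1. Write $N_\rho Z$ for the Euclidean $\rho$-neighbourhood of $Z$.

**Corollary 4.** *Let $1\le k\le n-1$ and $0<\delta\le\rho\le s_k\le\dots\le s_{n-1}\le1$. Let $B_k\subset\dots\subset B_{n-1}$ be balls of radii $s_k,\dots,s_{n-1}$. Let $Z_j\subset\mathbb R^n$ be a real variety of dimension at most $j$, defined by polynomials whose degrees sum to at most $d$. Suppose that $\mathbb T$ is a direction-separated family of $\delta$-tubes with*

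$$|T\cap B_j\cap N_\rho Z_j|\ge s_j|T|\qquad(T\in\mathbb T,\ k\le j\le n-1).$$

*Then $\#\mathbb T\lesssim_d\delta^{1-n}\prod_{j=k}^{n-1}(\rho/s_j)$.*

Repeating the last ball and variety of a shorter chain gives [HRZ, Theorem 1.4] without its factor $\delta^{-\varepsilon}$.

**Proof.** Constants may depend on $d$. Put $R=n/\delta$ and $r_j=s_j/\rho$. As in Section 5.1, we may assume that the slopes lie in $[0,1)^{n-1}$ and are $1/R$-separated. We may drop the indices $j$ for which $r_j$ is below a large constant, since this changes the claimed bound only by a constant factor. If no index remains, the bound follows from separation.

Move the centre of the smallest remaining ball to the origin and dilate by $1/(2\rho)$. Then $B_j\subset[-r_j,r_j]^n$, and each $\delta$-tube $T$ lies in a tube with the same axis $y=a+tv$.

Let $G_{T,j}$ be the set of times $t$ at which some $(t,y)\in Z_j$ has $|y-a-tv|\le3$. By (S1) and (S2), it has $O(1)$ components. The time of any point of $T\cap N_{1/2}Z_j$ is within $1/2$ of $G_{T,j}$. So, by hypothesis, the $1/2$-neighbourhood of $G_{T,j}$ meets $[-r_j,r_j]$ in measure $\gtrsim r_j$. As $r_j$ is large, $G_{T,j}$ contains one of $O(1)$ fixed subintervals of $[-r_j,r_j]$ of length $\gtrsim r_j$. After splitting $\mathbb T$ into $O(1)$ subfamilies, we may assume that these intervals $J_j$ do not depend on $T$.

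If $\#A=j$, the projection of $Z_j$ to the $j+1$ coordinates $(t,y_A)$ is semialgebraic of bounded complexity. It has dimension at most $j$, and so has empty interior. It therefore lies in the zero set of the product of the nonzero polynomials describing it. Thus the tubes are $j$-thin on $J_j$ with bounded degree, and Lemma 3 gives the result. $\square$
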